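\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[height=23cm, width=16cm, hmarginratio={1:1}]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bv}{{\bf v}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\kb}{\bar\kappa}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Dessins d'Enfants and the Extended Toda Hierarchy]
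{Grothendieck's Dessins d'Enfants: from the 2D Toda Hierarchy to the Extended Toda Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Zhou proved that the corrected dessin partition function is a tau-function of the
Toda lattice hierarchy. They conjectured that its extension along the logarithmic flows is the
limit of a family of 2D Toda tau-functions that count dessins. We construct such a family, with
deformed weights, and prove the limit. We also give a closed formula for all correlators of the
limit, the logarithmic ones included. Finally, we show that its free energy is given by the
Dubrovin--Zhang formula in every genus, with no undetermined constants, and that the same
is true for the Jacobi unitary ensemble.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec1}

In this paper we study the enumeration of Grothendieck's dessins d'enfants along all the flows
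of the extended Toda hierarchy (ETH) \cite{CDZ}. Yang and Zhou \cite{YZ1} linked dessin counting
to the Gromov--Witten (GW) theory of $\bP^1$ through the Toda lattice. Their link involves
$x=T^{1,0}$ and the stationary times $T^{2,k}$, but not the logarithmic times $T^{1,k}$, $k\ge1$.
In GW theory both series of times come from a tau-function of the 2D Toda hierarchy by a
limit \cite{OP}. Our aim is to establish the same picture for dessins.

We first recall the setting of \cite{YZ1}. The series $\log Z_{\rm dessins}(u,v,\bp;\e)$ counts
connected dessins. A dessin of genus $g$ with $k$ black vertices, $l$ white vertices and faces of
degrees $\mu_1,\dots,\mu_m$ has weight $u^kv^l\e^{2g-2}p_{\mu_1}\cdots p_{\mu_m}/|{\rm Aut}|$.
Throughout, $a>0$ is fixed, ${\rm Re}\,x>0$, the parameter $\e$ is formal,
$\Lambda^c=e^{c\e\p_x}$, and $r_0(x)=x(x+a)$. The {\it corrected dessin partition function} is
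\[
Z=e^{\gamma_0(x)+\gamma_0(x+a)-\gamma_0(a)}\,Z_{\rm dessins}(x,x+a,\bp;\e),
\]
where
\[
\gamma_0(x)=\frac{x^2}{2\e^2}\Bigl(\log x-\frac32\Bigr)-\frac{\log x}{12}+\zeta'(-1)
+\sum_{g\ge2}\frac{\zeta(1-2g)}{2-2g}\,\frac{\e^{2g-2}}{x^{2g-2}}.
\]

\noindent{\bf Theorem A} (\cite[Theorem 1]{YZ1}). {\it $Z$ is a tau-function of the Toda lattice
hierarchy, with initial Lax operator $\Lambda+(2x+a+\e)+r_0(x)\Lambda^{-1}$.}
\smallskip

It is conjectured in \cite[\S\,6]{YZ1} that the ETH tau-function extending $Z$ is the limit as
$t\to0$ of a family of 2D Toda tau-functions obtained by counting dessins. The family is not
written down there, so finding it is part of the problem. We now define one.

Let $|t|<1$, $\ka=1-t$ and $\kb=1+t$. Put
\begin{align*}
\gamma_t(x)&=\zeta'(-1)+\frac{\p_x^2}{4\sinh(\e\p_x/2)\sinh(\ka\e\p_x/2)}
\Bigl(\frac{x^2}2\log x-\frac34x^2\Bigr),\\
f_t(x)&=\exp\Bigl(\frac{\sinh(\e\p_x/2)}{\sinh(\ka\e\p_x/2)}\log x\Bigr).
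\end{align*}
At $t=0$ these are $\gamma_0(x)$ and $x$. Define the {\it vertex weights} $w_x(\sigma)$ by
\[
\sum_{\sigma\in S_d}w_x(\sigma)\,\sigma=\prod_{i=1}^df_t(x+\e J_i),
\]
where $J_i=\sum_{j<i}(j\;i)$ are the Jucys--Murphy elements (cf.~\cite{GH}).

For the faces we need polynomials $B_j(x)$, with $B_0=1$ and $B_j=0$ for $j<0$. Put
$\varphi(x)=r_0(x+\e-t\e/2)$. By Lemma~\ref{lemB} below, the equations
\begin{align}
B_j(x)-B_j(x-\kb\e)&=(2x+a+\ka\e)B_{j-1}(x-t\e)+\varphi(x)B_{j-2}(x+\ka\e),\label{R1}\\
B_j(x)-B_j(x-\e)&=\kb^{-1}\bigl(2x+a+\e+(j-1)\ka\e\bigr)B_{j-1}(x)\label{R2}
\end{align}
for $j\ge1$ have exactly one such solution. Let $\bar\bp=(\bar p_1,\bar p_2,\dots)$ be a second
set of times, and regard Schur functions as polynomials in the power sums. Define a linear
operator $\cG$ on series in $\bar\bp$ by
\[
\cG\bigl[s_\mu(\bar\bp/\e)\bigr]=\sum_{\nu\supseteq\mu}
\det\Bigl(B_{\nu_j-j-\mu_i+i}\bigl(x+(\mu_i-i)\e\bigr)\Bigr)_{1\le i,j\le\ell(\nu)}\,
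s_\nu(\bar\bp/\e).
\]
It is the identity plus terms that raise the degree. Write $\bp_\sigma$ for the product of
$p_{|c|}/\e$ over the cycles $c$ of $\sigma$, and put $q_k=\bar p_k+\delta_{k,1}$. The
{\it face weight} of $\sigma\in S_d$ is $\Pi(\sigma)=\sum_{\pi\in S_d}\bp_{\sigma\pi}\,\cG[\bq_\pi]$.

A pair $(\sigma_0,\sigma_1)\in S_d^2$ is a possibly disconnected dessin with $d$ labeled edges.
Its black vertices, white vertices and faces are the cycles of $\sigma_0$, $\sigma_1$ and
$\sigma_0\sigma_1$. We define the {\it deformed dessin partition function} by
\beq\label{deftau}
\tau_t(x,\bp,\bar\bp)=e^{\gamma_t(x)+\gamma_t(x+a)-\gamma_t(a)}
\sum_{d\ge0}\frac1{d!}\sum_{\sigma_0,\sigma_1\in S_d}
w_x(\sigma_0)\,w_{x+a}(\sigma_1)\,\Pi(\sigma_0\sigma_1).
\eeq
The weight of a dessin depends only on the degrees of its vertices and faces. At $\bar\bp=0$ we
have $\Pi(\sigma)=\e^{-d}\bp_\sigma$. At $t=0$, Jucys' formula gives $w_x(\sigma)=x^k\e^{d-k}$
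when $\sigma$ has $k$ cycles. Hence
\beq\label{restrict}
\tau_t|_{t=0,\,\bar\bp=0}=Z.
\eeq

Let $c_k=1+\frac12+\dots+\frac1k$, $\bT=(T^{1,k},T^{2,k-1})_{k\ge1}$ and
$\p_{\alpha,k}=\p/\p T^{\alpha,k}$. Our main result is the following.

\begin{theorem}\label{thm1}
For $|t|<1$, $\tau_t$ is a tau-function of the 2D Toda hierarchy. After the substitution
\beq\label{subst}
p_k=\frac{T^{2,k-1}-2c_kT^{1,k}}{(k-1)!}+\frac{T^{1,k}}{k!\,t},\qquad
\bar p_k=-\frac{T^{1,k}}{k!\,t},
\eeq
the coefficient in $\log\tau_t$ of each monomial in $\e$ and $\bT$ is holomorphic at $t=0$.
The limit $\tau_{\rm ext}=e^{\F}$, $\F=\lim_{t\to0}\log\tau_t$, is a tau-function of the ETH.
It is the only one that equals $Z$ when $T^{1,k}=0$ and $T^{2,k-1}=(k-1)!\,p_k$ for $k\ge1$, and
that satisfies
\beq\label{L0}
\p_{2,0}\F=\cN\F+\frac{r_0(x)}{\e^2},\qquad
\cN=\sum_{k\ge1}\Bigl(kT^{1,k}\p_{1,k}+\bigl(kT^{2,k-1}+2T^{1,k}\bigr)\p_{2,k-1}\Bigr).
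\eeq
\end{theorem}

This proves the conjecture for the family \eqref{deftau}. Theorem~A is not used in the proof, and
is recovered by setting $T^{1,k}=0$ for $k\ge1$. One might hope to keep the usual count $Z$ at
$\bar\bp=0$ and let $t$ enter only with the second set of times. The next statement rules this
out for substitutions like \eqref{subst}.

\begin{prop}\label{nogo}
Let $\tilde\tau_t$, $t\ne0$, be 2D Toda tau-functions with $\tilde\tau_t|_{\bar\bp=0}=Z$ and
with $\e^2\log\tilde\tau_t$ a power series in $\e$. Substitute
$p_k=T^{2,k-1}/(k-1)!+\alpha_k(t)T^{1,1}$ and $\bar p_k=\beta_k(t)T^{1,1}$, where the numbers
$\alpha_k(t),\beta_k(t)$ vanish for $k>K$ and $K$ is independent of $t$. Then
$\log\tilde\tau_t$ does not converge coefficientwise to $\F|_{T^{1,2}=T^{1,3}=\dots=0}$.
\end{prop}

The matrix-resolvent formulas of \cite{DY,YZ1}, and their version for solutions of the ETH
\cite{YZ2}, compute derivatives along the stationary times. Our second theorem covers the
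logarithmic times too. Put $D^1_0=\p_x$, $D^2_0=0$, and for $k\ge1$
\[
D^2_k=k!\,\p_{2,k-1},\qquad D^1_k=k!\,\p_{1,k}+2c_kD^2_k.
\]
Write $\langle D\cdots D'\rangle=D\cdots D'\F|_{\bT=0}$. Let
\[
h_\pm(x)=\sum_{j\ge0}\frac{\prod_{i=0}^{j-1}r_0(x\pm i\e)}{j!\,(\pm\e\lambda)^j},\qquad
\Phi(\lambda)=\begin{pmatrix}h_-(x)&r_0(x)h_+(x+\e)/\lambda\\ h_-(x-\e)/\lambda&h_+(x)\end{pmatrix}.
\]
With $\ell(x)=\frac{\e\p_x}{\Lambda-1}\log r_0(x)$ and the matrix units $E_{ij}$, define the
matrix differential operators
\[
X^1(\lambda)=\Phi\circ\bigl(\e\p_x-\ell(x)E_{22}\bigr)\circ\Phi^{-1},\qquad
X^2(\lambda)=\Phi E_{11}\Phi^{-1}.
\]

\begin{theorem}\label{thm2}
Let $m\ge1$, $\alpha_1,\dots,\alpha_m\in\{1,2\}$ and $X_i=X^{\alpha_i}(\lambda_i)$. Then
\beq\label{mpoint}
\e^{m+1}\!\!\sum_{k_1,\dots,k_m\ge0}\!
\frac{\langle D^2_1D^{\alpha_1}_{k_1}\cdots D^{\alpha_m}_{k_m}\rangle}
{\lambda_1^{k_1+1}\cdots\lambda_m^{k_m+1}}
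=\Biggl(\sum_{\sigma\in S_m}\frac{X_{\sigma(1)}\circ\cdots\circ X_{\sigma(m)}}
{\prod_{j=1}^{m-1}(\lambda_{\sigma(j)}-\lambda_{\sigma(j+1)})}
-\delta_{m,1}X^{\alpha_1}(\infty)\Biggr)_{11},
\eeq
and the operator in the brackets has order zero. For $k_1,\dots,k_m\ge1$, the insertion $D^2_1$
is removed by
\beq\label{remove}
\langle D^{\alpha_1}_{k_1}\cdots D^{\alpha_m}_{k_m}\rangle
=\sum_{S\subseteq\{i\,:\,\alpha_i=1\}}\frac{(-2)^{|S|}\,|S|!}{(k_1+\dots+k_m)^{|S|+1}}
\Bigl\langle D^2_1\prod_{i\in S}D^2_{k_i}\prod_{i\notin S}D^{\alpha_i}_{k_i}\Bigr\rangle.
\eeq
\end{theorem}

Let $F^M_g$ be the genus $g$ free energy, in jet variables, of the $\bP^1$ Frobenius manifold.
By \cite[Theorem 2]{YZ1}, it gives the genus $g$ part of $\log Z$ up to an affine function of $x$.
That function is determined there for $g\le2$ and is expected to vanish for all $g\ge2$.
The analogous formula for the Jacobi unitary ensemble (JUE) is also expected there, and checked
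for $g\le2$. For $a,b>0$, the {\it corrected JUE free energy} is
\begin{align}
\F^{\rm JUE}={}&\gamma_0(x)+\gamma_0(x+a)+\gamma_0(x+b)+\gamma_0(x+a+b)
-\gamma_0(a)-\gamma_0(b)\label{jue}\\
&-\gamma_0(2x+a+b)+\log\sum_\mu s_\mu(\bp/\e)\prod_{\Box\in\mu}
\frac{(x+\e c(\Box))(x+b+\e c(\Box))}{\e\,h(\Box)\,(2x+a+b+\e c(\Box))},\nonumber
\end{align}
where $c(\Box)$ is the content and $h(\Box)$ the hook length.\footnote{The correction factor
printed in the April 2022 version of \cite{YZ1} has $G(\alpha+\beta+1)$ where Selberg's integral
\eqref{selberg} has $G(2n+\alpha+\beta+1)$. We use the factor given by Selberg's integral.}

\begin{theorem}\label{thm3}
We have $\F=\sum_{g\ge0}\e^{2g-2}\F_g$, and for all $g\ge1$ and all $\bT$,
\beq\label{jet}
\F_g=F^M_g\bigl(\bv,\p_x\bv,\dots,\p_x^{3g-2}\bv\bigr)
+\Bigl(\zeta'(-1)-\frac1{24}\log(-1)\Bigr)\delta_{g,1},
\eeq
where $\bv=(\p_x\p_{2,0}\F_0,\,\p_x^2\F_0)$. The same holds for $\F^{\rm JUE}$, with
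$\p_{2,0}=\p/\p p_1$.
\end{theorem}

Several ideas in the proofs come from earlier work. The model for the limit $t\to0$ is the
equivariant Toda hierarchy \cite{Ge,OP}, and the operator $\cG$ plays the part of the dressing
operators of \cite{OP,T5}. In place of the equivariant reduction we use a reduction with
fractional shifts, of a kind considered for Volterra-type hierarchies in \cite{LZZ,T4}.
Theorem~\ref{thm2} combines the method of \cite{DY} with the description of the logarithmic flows
as $\lambda$-dependent translations of $x$ \cite{Mi,T2}. Theorem~\ref{thm3} is deduced from
Dubrovin's theorem on the Gaussian unitary ensemble (GUE) \cite{Du,Y}.

In \S\,\ref{sec2} we collect the known results that we use. Theorem~\ref{thm1} and
Proposition~\ref{nogo} are proved in \S\,\ref{sec3}, Theorem~\ref{thm2} in \S\,\ref{sec4}, and
Theorem~\ref{thm3} in \S\,\ref{sec5}. We close with some remarks in \S\,\ref{sec6}.

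\section{Review on Toda hierarchies and the $\bP^1$ Frobenius manifold}\label{sec2}

For $A=\sum_jA_j\Lambda^j$ we write $A_+=\sum_{j\ge0}A_j\Lambda^j$, $A_-=A-A_+$ and $\res A=A_0$.
Solutions are formal power series in the times.

\subsection{Review on the 2D Toda hierarchy}
We follow \cite{UT,T3}, with the sign of $\bar\bp$ reversed. The dressing operators are
$P=1+\sum_{j<0}P_j\Lambda^j$ and $Q=\sum_{j\ge0}Q_j\Lambda^j$, and the Lax operators are
$L=P\Lambda P^{-1}$ and $\bar L=Q\Lambda^{-1}Q^{-1}$. Put $\p_{L^k}=k\,\p/\p p_k$ and
$\p_{\bar L^k}=k\,\p/\p\bar p_k$. The hierarchy reads
\beq\label{sato}
\e\,\p_AP=-A_-P,\qquad \e\,\p_AQ=A_+Q
\eeq
for $A=L^k,\bar L^k$. On both $L$ and $\bar L$, the derivation $\e\p_{L^k}$ acts as the
commutator with $(L^k)_+$, and $\e\p_{\bar L^k}$ acts as the commutator with $-(\bar L^k)_-$.
These are the Lax equations.

The initial value problem is solved in \cite{T1} (see also \cite{T3}). For a unitriangular
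operator $A$ and large $N$, put
\[
A[\mu,\nu]=\det\bigl(A_{\nu_j-j-\mu_i+i}(x+(\mu_i-i)\e)\bigr)_{1\le i,j\le N}.
\]
Take any invertible $\tau^\circ(x)$, any $P$ as above and any $B=1+\sum_{j>0}B_j\Lambda^j$. Put
\[
\rho(x)=\frac{\tau^\circ(x+\e)}{\tau^\circ(x)},\qquad r(x)=\frac{\rho(x)}{\rho(x-\e)},\qquad
r_\nu=\prod_{\Box\in\nu}r(x+\e c(\Box)).
\]
Then
\beq\label{ivp}
\tau=\tau^\circ\sum_{\mu\supseteq\nu\subseteq\nu'}
s_\mu(\bp/\e)\,P^{-1}[\mu,\nu]\,r_\nu\,B[\nu,\nu']\,s_{\nu'}(\bar\bp/\e)
\eeq
is a tau-function whose dressing operators at $\bp=\bar\bp=0$ are $P$ and $Q=\rho B$.

A tau-function satisfies
\begin{gather}
\e^2\p_A\p_{A'}\log\tau=\Omega(A,A'),\label{tau1}\\
\e(\Lambda-1)\p_A\log\tau=\res A,\qquad(\Lambda+\Lambda^{-1}-2)\log\tau=\log\bar L_{-1}.\label{tau2}
\end{gather}
Here $\Omega(\bar L^k,L^l)=\Omega(L^l,\bar L^k)$, and in the other cases $\Omega$ is the finite sum
\beq\label{omega}
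\Omega(A,A')=\sum_{j\ge1}\sum_{i=1}^jA_j(x-i\e)\,A'_{-j}(x+(j-i)\e).
\eeq
Equations \eqref{tau2} come from $Q_0=\tau(x+\e)/\tau(x)$. Equation \eqref{tau1} is Wick's
theorem: up to scalars, the dressed currents are the fermion bilinears attached to $L^k$ and
$\bar L^k$, and \eqref{omega} is the connected vacuum expectation of two bilinears.
Telescoping \eqref{omega} and using the Lax equations, one gets the algebraic identity
\beq\label{telescope}
(\Lambda-1)\Omega(A,A')=\e\,\p_A\res A'.
\eeq
We extend $\p_A$ linearly and $\Omega$ bilinearly to formal combinations of the $L^k$ and
$\bar L^k$.

\subsection{Review on the extended Toda hierarchy}\label{sec22}
Let $\cA_0$ be the ring of polynomials in $e^{\pm U}$, $\p_x^jV$ and $\p_x^jU$, $j\ge0$. Grade
it by $\deg e^U=2$, $\deg\p_x^jV=1$, $\deg\p_x^jU=0$. Let $\cA=\cA_0[[\e,t]]$, with $\e$ and
$t$ of degree zero. The kernel of $\Lambda-1$ on $\cA$ is $\CC[[\e,t]]$, so $\Lambda-1$ is
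injective in each positive degree.

For $L=\Lambda+V+e^U\Lambda^{-1}=P\Lambda P^{-1}=Q\Lambda^{-1}Q^{-1}$, put \cite{CDZ}
\[
2\log L=\e Q_xQ^{-1}-\e P_xP^{-1},\qquad A_{1,k}=\frac2{k!}L^k(\log L-c_k),\qquad
A_{2,k-1}=\frac{L^k}{k!}.
\]
The ETH is the system $\e\p_{\alpha,k}L=[(A_{\alpha,k})_+,L]$. We write
$\p_{A_{\alpha,k}}=\p_{\alpha,k}$. For $A,A'$ among the $A_{1,k},A_{2,k-1}$, $k\ge1$, let
$\Omega(A,A')$ be the homogeneous solution of \eqref{telescope} of positive degree. A tau-function
of the ETH is a solution of \eqref{tau1}--\eqref{tau2} with $\bar L=L$ \cite{CDZ,DZ2}.
(The relations involving $T^{1,0}=x$ follow from \eqref{tau2} on applying $\e\p_x/(\Lambda-1)$.)
A solution of the ETH determines $\log\tau$ up to an affine function of $x$ and $\bT$. Its
dressing operators can be chosen to satisfy \eqref{sato} \cite{Mi}, \cite[\S\,4.2]{YZ2}.
Multiplying them on the right by constant series, we may prescribe their values at $\bT=0$.

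\subsection{Review on the Dubrovin--Zhang free energies}
At $\e=0$ the ETH becomes the principal hierarchy for $\bv=(v,u)$. Write $v_k,u_k$ for the
jets. We use the following three facts.

\smallskip\noindent(F1) \cite{DZ1,DZ2}
We have $F^M_1=\frac1{24}\log(v_1^2-e^uu_1^2)-\frac u{24}$. For $g\ge2$, $F^M_g$ is a polynomial
in $e^{\pm u/2}$, $(v_1^2-e^uu_1^2)^{-1}$ and $v_k,u_k$, $k\ge1$. The derivation
$\cE=2\p_u+\sum_{k\ge0}v_k\p_{v_k}$ annihilates every $F^M_g$, and the flows of the principal
hierarchy satisfy $[\cE,\p_{1,k}]=k\p_{1,k}+2\p_{2,k-1}$.

\smallskip\noindent(F2) \cite[Theorem 1.1]{DZ2}, cf.~\cite[\S\,4]{YZ1}.
Let $\bv$ solve the principal hierarchy, with $v_1^2\ne e^uu_1^2$ and genus zero free energy
$\F_0$. Then $\exp\bigl(\e^{-2}\F_0+\sum_{g\ge1}\e^{2g-2}F^M_g\bigr)$ is a tau-function of the ETH.

\smallskip\noindent(F3) \cite{Du}, \cite[Theorem 1]{Y}.
Let $\F^{\rm GUE}(x,\xi)=\gamma_0(x)+\log\mathbb E\exp(\e^{-1}\sum_{j\ge1}\xi_j\tr H^j)$. The
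average is over hermitian matrices of size $x/\e$ with density proportional to
$e^{-\tr H^2/2\e}$. Then \eqref{jet} holds for $\F^{\rm GUE}$, with $\p_{2,0}=\p/\p\xi_1$.

\section{Proofs of Theorem~\ref{thm1} and Proposition~\ref{nogo}}\label{sec3}

We first construct a reduction of the 2D Toda hierarchy that degenerates to the ETH. Then we show
that $\tau_t$ belongs to this reduction.

\subsection{A three-term reduction}
Consider the following operator with coefficients in $\cA$:
\beq\label{three}
\cL=\Lambda^{1-t}+V\Lambda^{-t}+e^U\Lambda^{-1-t}.
\eeq

\begin{lemma}\label{lempow}
There are $a_j(z),b_j(z)\in\cA_0[z,t][[\e]]$, of degrees $j$ and $-j$, such that both
\[
\cL^z_\infty=\sum_{j\ge0}a_j(z)\Lambda^{\ka z-j}\qquad\text{and}\qquad
\cL^z_0=e^{zU}\sum_{j\ge0}b_j(z)\Lambda^{j-\kb z}
\]
equal $\cL^n$ when $z=n$ is a nonnegative integer.
\end{lemma}
\begin{proof}
Define $a_j(n)$ and $b_j(n)$ by expanding $\cL^n$. The degrees are as stated. The identity
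$\cL^{n+1}=\cL^n\cL$ gives
\begin{align*}
a_j(n+1)&=a_j(n)+a_{j-1}(n)\,\Lambda^{\ka n-j+1}(V)+a_{j-2}(n)\,\Lambda^{\ka n-j+2}(e^U),\\
e^Ub_j(n+1)&=b_j(n)\,\Lambda^{j-\kb n}(e^U)+b_{j-1}(n)\,\Lambda^{j-1-\kb n}(V)+b_{j-2}(n).
\end{align*}
Note that $e^{-U}\Lambda^c(e^U)=1+O(\e)$. By induction on $j$ and on the order in $\e$, the first
difference in $n$ of each coefficient is a polynomial in $n$. Hence so is the coefficient.
\end{proof}

We may substitute any $z\in\ZZ+t\,\CC[[t]]$, since then $e^{zU}\in\cA$. An identity that is
polynomial in the exponents at each order in $\e$, after factors $e^{zU}$ are cancelled, holds as
soon as it holds for positive integers. We call this {\it interpolation}. It gives
$\cL^z_*\cL^{z'}_*=\cL^{z+z'}_*$ for $*=0,\infty$. It also shows that if
$\cL=P\Lambda^\ka P^{-1}=Q\Lambda^{-\kb}Q^{-1}$, then
\beq\label{dresspow}
\cL^z_\infty=P\Lambda^{\ka z}P^{-1},\qquad\cL^z_0=Q\Lambda^{-\kb z}Q^{-1}.
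\eeq

Put $L=\cL_\infty^{1/\ka}$ and $\bar L=\cL_0^{1/\kb}$. These operators contain only integer powers
of $\Lambda$, they have the shape of 2D Toda Lax operators, and they commute with $\cL$. For
$A=L^k$ or $\bar L^k$ set
\beq\label{flow}
\e\,\p_A\cL=[A_+,\cL]=-[A_-,\cL].
\eeq
The first commutator contains only powers $\Lambda^{j-t}$ with $j\ge-1$, and the second only those
with $j\le0$. Both vanish at $\e=0$. So \eqref{flow} defines a derivation of $\cA$ commuting with
$\p_x$. One of $A_+$ and $-A_-$ is a finite operator. By interpolation, $\e\p_A$ acts on
$\cL^z_\infty$ and on $\cL^z_0$ as the commutator with this finite operator. Thus $L$ and
$\bar L$ satisfy the Lax equations. These imply the zero-curvature equations, so the derivations
$\p_A$ commute. Since a 2D Toda solution is determined by its initial value, a solution that
comes from an operator \eqref{three} at time zero does so at all times.

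The substitution \eqref{subst} is chosen so that $\p_{\alpha,k}=\p_{A^t_{\alpha,k}}$, where
\[
A^t_{1,k}=\frac1{k!}\Bigl(\frac{L^k-\bar L^k}{kt}-2c_kL^k\Bigr),\qquad
A^t_{2,k-1}=\frac{L^k}{k!},\qquad k\ge1.
\]

\begin{prop}\label{proplimit}
Let $A,A'$ be among these operators. Then the coefficients of $A$, the derivation $\p_A$ and
$\Omega(A,A')$ have no pole at $t=0$. Their values at $t=0$ are the corresponding objects of
the ETH.
\end{prop}
\begin{proof}
We have $L^k=\cL^k\cL_\infty^{kt/\ka}$ and $\bar L^k=\cL^k\cL_0^{-kt/\kb}$. Put
$K_\infty=\sum_ja_j'(0)\Lambda^{-j}$ and $K_0=U+\sum_jb_j'(0)\Lambda^j$. Then
\[
\cL_\infty^{kt/\ka}=\bigl(1+ktK_\infty+O(t^2)\bigr)\Lambda^{kt},\qquad
\cL_0^{-kt/\kb}=\bigl(1-ktK_0+O(t^2)\bigr)\Lambda^{kt}.
\]
The two fractional shifts are equal, so
\[
\frac{L^k-\bar L^k}{kt}=\cL^k\bigl(K_\infty+K_0+O(t)\bigr)\Lambda^{kt}.
\]
At $t=0$ we have $L=\bar L=\cL$, and the derivative of \eqref{dresspow} at $z=0$ gives
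$K_\infty=-\e P_xP^{-1}$ and $K_0=\e Q_xQ^{-1}$. Hence $K_\infty+K_0=2\log L$ at $t=0$. This proves
the claim for $A$. The claim for $\p_A$ follows from \eqref{flow}.

By Lemma~\ref{lempow}, the coefficients of $\Lambda^j$ in $L^k$ and in $\bar L^k$ have degree
$k-j$. So \eqref{omega} shows that $\Omega(A,A')\in t^{-2}\cA$ is homogeneous of positive degree.
The right-hand side of \eqref{telescope} has no pole, by what we just proved. Therefore the polar
coefficients of $\Omega(A,A')$ are annihilated by $\Lambda-1$, and they vanish. At $t=0$,
\eqref{telescope} is the definition of $\Omega$ for the ETH.
\end{proof}

\subsection{The dessin solution}
Put $Y=x+\Lambda^{-1}$, $\eta=\ka/\kb$ and $B=\sum_{j\ge0}B_j(x)\Lambda^j$. We have
\beq\label{phiY}
\varphi(Y)=\varphi(x)+(2x+a+\ka\e)\Lambda^{-1}+\Lambda^{-2}.
\eeq
Comparing coefficients, we see that \eqref{R1} and \eqref{R2} are respectively the relations
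\beq\label{inter}
\varphi(Y)\Lambda^\ka B=B\Lambda^{-\kb},\qquad
YB=B\Bigl(\Lambda^{-1}-\eta x-\frac{a+\e}{\kb}\Bigr).
\eeq

\begin{lemma}\label{lemB}
Equations \eqref{R1}--\eqref{R2} have a unique solution that is polynomial in $x$ and has $B_0=1$.
Its coefficients are polynomials in $a$, $\e^{\pm1}$, $\ka^{\pm1}$, $\kb^{\pm1}$. At $t=0$,
\beq\label{B0}
B_j(x)=\frac{r_0(x+\e)\cdots r_0(x+j\e)}{j!\,\e^j}.
\eeq
\end{lemma}
\begin{proof}
Equation \eqref{R1} can be solved recursively in polynomials. The solution is unique up to
$B\mapsto B\exp(\sum_{k\ge1}g_k\Lambda^k)$ with constants $g_k$. For any solution,
$[Y,\Lambda^\ka]=-\ka\e\Lambda^\ka$ gives
\[
[B^{-1}YB,\Lambda^{-\kb}]=-\ka\e\Lambda^{-\kb}=-[\eta x,\Lambda^{-\kb}].
\]
So the coefficients of $B^{-1}YB+\eta x$ are periodic polynomials, that is, constants:
\[
B^{-1}YB+\eta x=\Lambda^{-1}+\sum_{k\ge0}d_k\Lambda^k.
\]
The above change of $B$ replaces $d_k$ by $d_k+\eta\e kg_k$. Exactly one choice of the $g_k$ makes
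$d_k=0$ for all $k\ge1$. By \eqref{R1}, $B_1=(x^2+(a+2\e)x)/(\kb\e)+{\rm const}$, whence
\[
d_0=(1+\eta)x+B_1(x-\e)-B_1(x)=-\frac{a+\e}{\kb}.
\]
This proves existence and uniqueness. The polynomials \eqref{B0} satisfy both equations at $t=0$,
because $r_0(x+j\e)-r_0(x)=j\e(2x+a+j\e)$ and $r_0(x+\e)B_{j-2}(x+\e)=(j-1)\e B_{j-1}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
{\it Step 1: $\tau_t$ is a tau-function.}
Let $\tau^\circ=e^{\gamma_t(x)+\gamma_t(x+a)-\gamma_t(a)}$. The definition of $\gamma_t$ gives
\[
r(x)=f_t(x)f_t(x+a),\qquad \rho(x+\ka\e)=\varphi(x)\rho(x).
\]
The central element $\prod_if_t(x+\e J_i)f_t(x+a+\e J_i)$ acts on the irreducible module $\mu$ by
the scalar $r_\mu$. By Frobenius' character formula, \eqref{deftau} becomes
\beq\label{schur}
\tau_t=\tau^\circ\sum_\mu r_\mu\,s_\mu(\bp/\e)\,\cG\bigl[s_\mu(\bq/\e)\bigr].
\eeq
Take $P=\rho\,e^{-\Lambda^{-1}/\e}\rho^{-1}=\exp(-r\Lambda^{-1}/\e)$ and $Q=\rho B$. The
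Jacobi--Trudi formula gives $P^{-1}[\mu,\nu]\,r_\nu=r_\mu\,s_{\mu/\nu}(1/\e,0,\dots)$. Moreover
\[
\sum_\nu s_{\mu/\nu}(1/\e,0,\dots)\,s_\nu(\bar\bp/\e)=s_\mu(\bq/\e).
\]
So \eqref{schur} is the tau-function \eqref{ivp}.

{\it Step 2: the reduction.}
Since $e^{-\Lambda^{-1}/\e}\,x\,e^{\Lambda^{-1}/\e}=Y$ and
$\rho^{-1}\Lambda^\ka\rho=\varphi(x)\Lambda^\ka$, the first relation in \eqref{inter} gives
\[
P\Lambda^\ka P^{-1}=\rho\,\varphi(Y)\Lambda^\ka\rho^{-1}=Q\Lambda^{-\kb}Q^{-1}.
\]
By \eqref{phiY}, this operator has the form \eqref{three} with
\beq\label{ini}
V=(2x+a+\ka\e)\frac{\rho(x)}{\rho(x-t\e)},\qquad e^U=\frac{\rho(x)}{\rho(x-\kb\e)}.
\eeq
These are power series in $\e$ and $t$, equal to $2x+a+\e$ and $r_0(x)$ at $t=0$.
By \eqref{dresspow}, the solution with tau-function $\tau_t$ is the solution of \eqref{flow}
with initial data \eqref{ini}.

{\it Step 3: a linear constraint.}
Let $E=\sum_kkp_k\,\p/\p p_k$ and $\bar E=\sum_kk\bar p_k\,\p/\p\bar p_k$. The operator $\cG$ is
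the right action of $B$ on the semi-infinite wedge space with basis $s_\mu(\bar\bp/\e)$. In the
corresponding projective Lie algebra action, $x$ acts as $\e\bar E$ and $\Lambda^{-1}$ acts as
$\e\,\p_{\bar p_1}$. The second relation in \eqref{inter} therefore gives
\[
\cG\circ(\bar E+\p_{\bar p_1})=(\p_{\bar p_1}-\eta\bar E-\beta)\circ\cG
\]
with $\beta$ independent of $\bar\bp$. Applying this to $1$ and taking constant terms, we find
$\beta=B_1(x-\e)/\e$. Now $\bar E+\p_{\bar p_1}$ multiplies $s_\mu(\bq/\e)$ by $|\mu|$. Hence
\eqref{schur} yields
\beq\label{L0t}
\p_{\bar p_1}\log\tau_t=(E+\eta\bar E)\log\tau_t+B_1(x-\e)/\e.
\eeq
The inverse of \eqref{subst} is $T^{1,k}=-k!\,t\,\bar p_k$,
$T^{2,k-1}=(k-1)!\,(p_k+\bar p_k)+2c_kT^{1,k}$. So
$\p_{\bar p_1}=(1-2t)\p_{2,0}-t\,\p_{1,1}$, and the vector field $\cN_t=E+\eta\bar E$ acts by
\beq\label{Nt}
\cN_tT^{1,k}=\eta kT^{1,k},\qquad
\cN_tT^{2,k-1}=kT^{2,k-1}+\frac{2-4kc_kt}{\kb}\,T^{1,k}.
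\eeq
In particular $\cN_0=\cN$.

{\it Step 4: the limit.}
After the substitution \eqref{subst}, each coefficient of $\log\tau_t$ is holomorphic for
$0<|t|<1$, with at most a pole at $t=0$. We show that there is no pole. This is clear for the
constant term. By \eqref{tau1}, the derivatives of order $m\ge2$ at $\bT=0$ are the values on
\eqref{ini} of
\[
\e^{-2}\p_{A^{(3)}}\cdots\p_{A^{(m)}}\Omega(A^{(1)},A^{(2)}),
\]
with the $A^{(i)}$ among the $A^t_{\alpha,k}$. They have no pole, by Proposition~\ref{proplimit}.
By \eqref{L0t}, $\cN_t$ applied to the linear part of $\log\tau_t$ equals $\p_{\bar p_1}$ applied
to the quadratic part. By \eqref{Nt}, $\cN_t$ is invertible on linear forms, and its inverse is
regular at $t=0$. So the linear part has no pole either. The same argument shows that
$\e^2\log\tau_t$ is a power series in $\e$.

Thus $\F$ exists. Setting $t=0$ in \eqref{tau1}--\eqref{tau2} and using
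Proposition~\ref{proplimit}, we see that $e^\F$ is a tau-function of the ETH. It restricts to $Z$
by \eqref{restrict}. Equation \eqref{L0t} becomes \eqref{L0} by \eqref{B0}.

{\it Step 5: uniqueness.}
Two ETH tau-functions that restrict to $Z$ have the same initial data. Hence their logarithms
differ by $\sum_{k\ge1}b_kT^{1,k}$ with constants $b_k$. The coefficient of $T^{1,k}$ in
\eqref{L0} reads
\beq\label{L0lin}
\bigl(\p_{2,0}\p_{1,k}-k\p_{1,k}-2\p_{2,k-1}\bigr)\log\tau\big|_{\bT=0}=0.
\eeq
If both tau-functions satisfy \eqref{L0lin}, then $kb_k=0$ for all $k\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nogo}]
We work at $\bT=0$. The operator $L$ is determined by $\tilde\tau_t|_{\bar\bp=0}$, so it is the
tridiagonal operator of Theorem~A for every $t$. The $T^{1,1}$-flow is generated by
$\tilde A=\sum_{k\le K}(\alpha_kL^k+\beta_k\bar L^k)/k$, and $\tilde A_{-j}=0$ for $j>K$.

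By \eqref{omega}, $\Omega(L^j,A)$ is $(1+\Lambda+\dots+\Lambda^{j-1})(A_{-j})$ plus terms linear in
shifts of $A_{-1},\dots,A_{1-j}$. So $A_{-j}|_{\e=0}$ is a linear combination of the
$\Omega(L^i,A)|_{\e=0}$, $i\le j$, with coefficients depending only on $L$. This applies to
$\tilde A$ and, by Proposition~\ref{proplimit}, to $A_{1,1}$. In view of \eqref{tau1}, convergence
would force $(A_{1,1})_{-j}|_{\e=0}=0$ for $j>K$.

For $j\ge2$, this quantity is the coefficient of $z^{-j}$ in
\[
\Bigl(z+2x+a+\frac{r_0(x)}z\Bigr)\log\Bigl(1+\frac{2x+a}z+\frac{r_0(x)}{z^2}\Bigr).
\]
It is a polynomial in $x$ with constant term $(-a)^{j+1}/(j(j+1))\ne0$, a contradiction.
\end{proof}

\section{Calculating the extended dessin correlators}\label{sec4}

In this section we prove Theorem~\ref{thm2}. Let $P,Q$ be dressing operators of the ETH solution
of Theorem~\ref{thm1} that satisfy \eqref{sato}. We choose their values at $\bT=0$ to be those of
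\S\,\ref{sec3} at $t=0$. The derivations $D^1_k$ and $D^2_k$ correspond in \eqref{sato} to
$A=2L^k\log L$ and $A=L^k$. This is also true for $D^1_0=\p_x$. To include $D^2_0$, multiply $Q$
by $e^{s/\e}$ and put $D^2_0=\p_s$. The auxiliary variable $s$ does not enter $P$, $L$ or $\F$,
and we set it to zero at the end.

Put $\phi_A=\sum_{j\ge0}P_{-j}\lambda^{-j}$, $\phi_B=\sum_{j\ge0}Q_j\lambda^{-j}$ and
$\Delta={\rm diag}(1,Q_0(x-\e))$. Define
\[
\Psi(\lambda)=\Delta^{-1}\begin{pmatrix}\phi_A(x)&\phi_B(x)/\lambda\\
\phi_A(x-\e)/\lambda&\phi_B(x-\e)\end{pmatrix}=I+\frac{\Psi_1}\lambda+\cdots,
\]
and let $\tilde X^1=\Psi\circ\e\p_x\circ\Psi^{-1}$ and $\tilde X^2=\Psi E_{11}\Psi^{-1}$.

\begin{lemma}\label{lemPsi}
For $\alpha=1,2$ and $k\ge0$ we have $\e D^\alpha_k\Psi=-(\lambda^k\tilde X^\alpha)_{<0}\Psi$,
where the subscript denotes the part with negative powers of $\lambda$.
\end{lemma}
\begin{proof}
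The functions $\psi=\phi_A\lambda^{x/\e}$ and $\psi=\phi_B\lambda^{-x/\e}$ solve
$L\psi=\lambda\psi$. Up to powers of $\lambda$, the columns of $\Delta\Psi$ are the vectors
$(\psi(x),\psi(x-\e))^T$. By the three-term recurrence, a finite difference operator acts on both
vectors by one and the same matrix, which is polynomial in $\lambda$.

For $\alpha=2$, equations \eqref{sato} read $\e D^2_kP=(L^k)_+P-P\Lambda^k$ and
$\e D^2_kQ=(L^k)_+Q$. Hence $\e D^2_k\Psi=M\Psi-\lambda^k\Psi E_{11}$ with $M$ polynomial in
$\lambda$.

For $\alpha=1$, consider the finite operator $C=(L^kP_xP^{-1})_++(L^kQ_xQ^{-1})_-+(L^k)_x$.
The $x$-derivatives of $L^kP=P\Lambda^k$ and $L^kQ=Q\Lambda^{-k}$ turn \eqref{sato} into
\[
D^1_kP=P_x\Lambda^k-CP,\qquad D^1_kQ=Q_x\Lambda^{-k}-CQ.
\]
Hence $\e D^1_k\Psi=M\Psi+\lambda^k\e\Psi_x$ with $M$ polynomial in $\lambda$.

In both cases $(D^\alpha_k\Psi)\Psi^{-1}=O(\lambda^{-1})$, and the lemma follows on taking the
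negative parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Put $\nabla^\alpha(\mu)=\sum_{k\ge0}\mu^{-k-1}D^\alpha_k$. Lemma~\ref{lemPsi} sums to
\beq\label{nabla}
\e\nabla^\alpha(\mu)\Psi(\lambda)
=\frac{\tilde X^\alpha(\mu)-\tilde X^\alpha(\lambda)}{\mu-\lambda}\,\Psi(\lambda).
\eeq
The operators $\tilde X^1(\lambda)$ and $\tilde X^2(\lambda)$ commute, so
\beq\label{comm}
\e\nabla^\alpha(\mu)\tilde X^\beta(\lambda)
=\frac{[\tilde X^\alpha(\mu),\tilde X^\beta(\lambda)]}{\mu-\lambda}.
\eeq
The coefficient of $\lambda^{-1}$ in \eqref{nabla} is
$\e\nabla^\alpha(\mu)\Psi_1=\tilde X^\alpha(\infty)-\tilde X^\alpha(\mu)$.

We have $(\Psi_1)_{11}=P_{-1}$, and $\e\p_AP_{-1}=-A_{-1}$ by \eqref{sato}. Since
$V=(1-\Lambda)P_{-1}$, it follows that $(\Lambda-1)A_{-1}=\e\p_AV$. As $A_{-1}$ is homogeneous of
positive degree, $A_{-1}=\e^2\p_AD^2_1\F$. Therefore
\[
\e^2\nabla^\alpha(\mu)D^2_1\F=\bigl(\tilde X^\alpha(\mu)-\tilde X^\alpha(\infty)\bigr)_{11}.
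\]
This is \eqref{mpoint} for $m=1$, at arbitrary $\bT$ and with $\tilde X$ in place of $X$.

To pass from $m$ to $m+1$, apply $\e\nabla^\alpha(\mu)$ and use \eqref{comm}. The new factor
$\tilde X^\alpha(\mu)$ is inserted in every position of each product. In front of a first factor
with argument $\lambda$ it gets the coefficient $1/(\mu-\lambda)$. After a last factor with
argument $\lambda$ it gets $1/(\lambda-\mu)$. Between factors with arguments $\lambda$ and
$\lambda'$ it gets
\[
\frac1{\lambda-\mu}+\frac1{\mu-\lambda'}=\frac{\lambda-\lambda'}{(\lambda-\mu)(\mu-\lambda')}.
\]
These are exactly the coefficients in the sum over $S_{m+1}$. The resulting operator has order
zero, because it is a derivative of $\tilde X^{\alpha_1}(\lambda_1)-\tilde X^{\alpha_1}(\infty)$.

At $\bT=0$ we have $\phi_A=h_-(x)$ and, by \eqref{B0}, $\phi_B=\rho(x)h_+(x+\e)$. So
$\Psi=\Delta^{-1}\Phi\Delta$. Since $\e\p_x\log\rho(x-\e)=\ell(x)$, we get
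$\tilde X^\alpha=\Delta^{-1}\circ X^\alpha\circ\Delta$. Conjugation by $\Delta$ does not change the
$(1,1)$ entry. This proves \eqref{mpoint}.

Finally, $[D^2_k,\cN]=kD^2_k$ and $[D^1_k,\cN]=kD^1_k+2D^2_k$ for $k\ge1$. So by \eqref{L0},
inserting $D^2_1$ acts on the correlators with given $k_1,\dots,k_m\ge1$ as
$\sum_ik_i+2\sum_in_i$. Here $n_i$ changes $\alpha_i=1$ to $\alpha_i=2$, and gives zero if
$\alpha_i=2$. The $n_i$ commute and $n_i^2=0$. Inverting by the geometric series gives
\eqref{remove}.
\end{proof}

For example, the case $m=1$, $k_1=1$ gives
\[
\e^2\p_{1,1}\F|_{\bT=0}=x(x+a)\bigl(\ell(x)-1\bigr)+\frac{a^2}2+\frac\e2(2x+a).
\]
The same value follows directly from \eqref{schur}, as the limit of
$(r(x)-\e B_1(x-\e))/t-2r(x)$.

\section{Genus expansion via the $\bP^1$ Frobenius manifold}\label{sec5}

In this section we prove Theorem~\ref{thm3}. We begin with the stationary times. The idea is to
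compare with the GUE near $x=0$, by expanding matrix integrals of fixed size.

\begin{prop}\label{propstat}
Formula \eqref{jet} holds for $\log Z$ and for $\F^{\rm JUE}$.
\end{prop}
\begin{proof}
Let $\F^*$ be one of these two free energies. In the first case put $I=(0,\infty)$ and
$\mathcal V(y)=y-a\log y$. In the second put $I=(0,1)$ and $\mathcal V(y)=-b\log y-a\log(1-y)$.
For $n\ge1$ and $\e>0$, consider the series in $\bp$
\[
I_n=\frac1{n!}\int_{I^n}\prod_{i<j}(y_i-y_j)^2
\prod_i\exp\Bigl(-\frac1\e\Bigl(\mathcal V(y_i)-\sum_k\frac{p_k}ky_i^k\Bigr)\Bigr)dy_i.
\]
The ratio $I_n/I_n|_{\bp=0}$ equals $\exp(\F^*-\F^*|_{\bp=0})$ at $x=n\e$. For dessins this is
\cite[Corollary 1]{YZ1}. For the JUE it is the Selberg--Kadell formula for averages of Schur
polynomials (see \cite{GGR}). Let $\alpha=a/\e$, $\beta=b/\e$, and let $G$ be the Barnes function.
By Selberg's formula, $I_n|_{\bp=0}/G(n+1)$ equals, respectively,
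\beq\label{selberg}
\e^{n(n+\alpha)}\frac{G(n+\alpha+1)}{G(\alpha+1)},\qquad
\frac{G(n+\alpha+1)\,G(n+\beta+1)\,G(n+\alpha+\beta+1)}
{G(\alpha+1)\,G(\beta+1)\,G(2n+\alpha+\beta+1)}.
\eeq
Put $\hat I_n=I_n/\bigl((2\pi)^{n/2}\e^{n^2/2}G(n+1)\bigr)$. We use the expansion
\[
\log G(1+z/\e)\sim\gamma_0(z)+\Bigl(\frac1{12}-\frac{z^2}{2\e^2}\Bigr)\log\e+\frac z{2\e}\log2\pi.
\]
The terms with $\log\e$ and $\log2\pi$ cancel in $\log\hat I_n$. So for fixed $n$ and $\e\to0$,
\beq\label{as1}
\log\hat I_n\sim\bigl(\F^*-\gamma_0(x)\bigr)\big|_{x=n\e}.
\eeq

We compute the same expansion by Laplace's method. The potential has a unique minimum $y_0$, and
it is nondegenerate. Put $c=\mathcal V''(y_0)^{-1/2}$ and $y=y_0+cz$, and write
\beq\label{xi}
\mathcal V(y)-\sum_k\frac{p_k}ky^k=\frac{z^2}2-\sum_{j\ge0}\xi_jz^j.
\eeq
The $\xi_j$ are affine in $\bp$, and $\xi_1=\xi_2=0$ at $\bp=0$. By Euler's formula for ribbon
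graphs, a monomial $\xi_{j_1}\cdots\xi_{j_k}$ occurs in the genus $g$ part of $\F^{\rm GUE}$ with
the power $x^f$, where $f=2-2g+\sum_i(j_i/2-1)\ge1$. Hence each genus of
$\F^{\rm GUE}-\gamma_0(x)$ lies in the ring
\[
\mathcal R=\CC[\xi_3,\xi_4,\dots][[x,\xi_1,\xi_2]],
\]
on which the substitution \eqref{xi} is well defined. Laplace's method, applied to the coefficient
of each monomial in $\bp$, gives
\beq\label{as2}
\log\hat I_n\sim\Bigl(\frac{x\xi_0+x^2\log c}{\e^2}+\F^{\rm GUE}(x,\xi)-\gamma_0(x)\Bigr)\Big|_{x=n\e}.
\eeq
Before $x=n\e$ is substituted, the coefficients in \eqref{as1} and \eqref{as2} lie in
$\CC[[x,\e]][\e^{-1}]$. An element of this ring that vanishes at $x=n\e$ for all $n\ge1$ is zero,
as one sees on its homogeneous components. Therefore, as expansions at $x=0$,
\beq\label{compare}
\F^*=\frac{x\xi_0+x^2\log c}{\e^2}+\F^{\rm GUE}(x,\xi).
\eeq
In particular $\F^*$ has a genus expansion.

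Next we check that \eqref{xi} may be substituted in (F3). For the GUE we have $v\in\mathcal R$
and $u=\log x+\tilde u$. The formula for $f$ shows that $\tilde u$ lies in the ideal
$(x,\xi_1,\xi_2)$ of $\mathcal R$. Modulo this ideal,
\[
x(v_1^2-e^uu_1^2)=xv_1^2-e^{\tilde u}(1+x\tilde u_x)^2\equiv-1,
\]
so the left-hand side is a unit of $\mathcal R$. By (F1), both sides of \eqref{jet} for the GUE lie
in $\mathcal R[x^{-1/2}]$, after we add $\frac1{12}\log x$ when $g=1$. So the identity survives the
substitution.

By \eqref{xi}, $\p_{p_1}=y_0\p_{\xi_0}+c\,\p_{\xi_1}$. So by \eqref{compare}, the functions $v,u$
attached to $\F^*$ are $y_0+c\,v^{\rm GUE}$ and $2\log c+u^{\rm GUE}$. By (F1), this change leaves
every $F^M_g$ invariant. Thus \eqref{jet} holds for $\F^*$ as an identity of expansions at $x=0$.
The coefficients on both sides are algebraic functions of $x$ or logarithms of such functions, so
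it holds for all $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
It remains to include the logarithmic times. Let $\F_0$ be the coefficient of $\e^{-2}$ in $\F$.
By Theorem~\ref{thm1}, it is a genus zero free energy of the solution $\bv$ of the principal
hierarchy with initial data $v=2x+a$, $e^u=r_0(x)$. At $\bT=0$ we have
$v_1^2-e^uu_1^2=-a^2/r_0(x)\ne0$. Let
$\tilde\F=\e^{-2}\F_0+\sum_{g\ge1}\e^{2g-2}\tilde\F_g$, where $\tilde\F_g$ is the right-hand side
of \eqref{jet}. By (F2), $e^{\tilde\F}$ is a tau-function of the ETH. By
Proposition~\ref{propstat}, it restricts to $Z$.

By Step~5 in \S\,\ref{sec3}, it suffices to check \eqref{L0lin} for $\tilde\F$. In genus zero this
is the leading term of \eqref{L0lin} for $\F$. Let $g\ge1$. At $\bT=0$,
\[
\p_{2,0}v=\p_xe^u=v,\qquad\p_{2,0}u=\p_xv=2.
\]
So $\p_{2,0}$ and $\cE$ agree at $\bT=0$ on all functions of the jets. By (F1), at $\bT=0$,
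\[
\p_{2,0}\p_{1,k}F^M_g=\cE\,\p_{1,k}F^M_g=[\cE,\p_{1,k}]F^M_g=(k\p_{1,k}+2\p_{2,k-1})F^M_g.
\]
Hence $\tilde\F=\F$.
\end{proof}

\section{Concluding remarks}\label{sec6}

We have extended the Toda tau-function of \cite{YZ1} to a 2D Toda tau-function that counts
dessins, identified its limit with a tau-function of the ETH, and computed this limit both
correlator by correlator and genus by genus. Proposition~\ref{proplimit} and formula
\eqref{mpoint}, written with $\tilde X^\alpha$, do not depend on the initial data. They therefore
apply to the GUE and to the GW theory of $\bP^1$ as well.

The conjecture of \cite{YZ1} leaves the weights unspecified, and Theorem~\ref{thm1} proves it for
the weights in \eqref{deftau}. These are not products of local factors. The vertex weights have a
direct meaning when $t=1-1/N$ with $N$ a positive integer. In that case
\[
f_t(x)=\prod_{j=1}^N\Bigl(x+\frac{2j-N-1}{2N}\,\e\Bigr),
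\]
so $w_x(\sigma)$ counts the factorizations of $\sigma$ into $N$ permutations by their numbers of
cycles. The face weights are computed from the recursions \eqref{R1}--\eqref{R2}. We do not know a
bijective description of their dependence on $\bar\bp$.

\end{document}
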